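\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{tmain}{Theorem \ref{thm:main}}
\newtheorem*{tin}{Theorem \ref{thm:in}}
\numberwithin{equation}{section}

\begin{document}

\title{Minors of Catalecticants in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M12}
\keywords{Catalecticant matrices, determinantal ideals, positive characteristic}

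\begin{abstract}
A conjecture of Geramita and Raicu predicts that all the middle catalecticant
matrices have the same ideal of $k\times k$ minors. Pucci proved this for $k=2$
over any field, and Raicu for $k=3,4$ in characteristic zero. We determine, for
every $k$, exactly over which fields it is true. In odd characteristic $p$ it
holds if and only if $k<2p$, in characteristic two if and only if $k\le 2$, and
in characteristic zero there is no restriction. We also show that in
characteristic zero the ideals of $k\times k$ minors increase towards the
central catalecticant as soon as the degree is at least $k-2$, which is less
than half of the conjectured bound.
\end{abstract}

\maketitle

\section{Introduction}

The minors of a Hankel matrix depend very little on its shape. For instance,
over any field the $3\times 3$ minors of
\[
\begin{bmatrix}
z_0&z_1&z_2&z_3&z_4\\ z_1&z_2&z_3&z_4&z_5\\ z_2&z_3&z_4&z_5&z_6
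\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}
z_0&z_1&z_2&z_3\\ z_1&z_2&z_3&z_4\\ z_2&z_3&z_4&z_5\\ z_3&z_4&z_5&z_6
\end{bmatrix}
\]
generate the same ideal, and there is a similar statement for minors of every
size \cite{GP,Con}. Hankel matrices are the case $n=2$ of the catalecticant
matrices $Cat(t,d-t;n)$ of the generic form of degree $d$ in $n$ variables (see
Section~\ref{sub:cat}). Write $I_k(t)$ for the ideal of $k\times k$ minors of
$Cat(t,d-t;n)$. The following conjecture originates in questions of Geramita
\cite{Ger} and was formulated by Raicu \cite[Conjecture~1.2]{Rai}.

\begin{conjecture}\label{conj}
Let $k,n\ge 2$ and $d\ge 2k-2$.
\begin{enumerate}
\item[(a)] The ideals $I_k(t)$ with $k-1\le t\le d-k+1$ coincide.
\item[(b)] $I_k(1)\subseteq I_k(2)\subseteq\cdots\subseteq I_k(k-1)$.
\end{enumerate}
\end{conjecture}

(In \cite{Rai} the inclusions in (b) are written as strict. This needs a
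restriction on $n$, since for $n=2$ only the last ideal is nonzero.)

Pucci \cite{Puc} proved the case $k=2$ over an arbitrary field. Raicu proved the
cases $k=3$ \cite{Rai} and $k=4$ \cite[Section~6.3]{Thesis} in characteristic
zero. For all $k$ and in every characteristic, the ideals in (a) have the same
radical, which defines a cactus variety \cite{BB,BJ}. Buczy\'nski and Keneshlou
\cite[Theorem~1.1]{BK} showed, also in every characteristic, that the
corresponding schemes agree away from the locus of rank at most $k-2$. These
results suggest that the field plays no role. Our main result shows that it
does, and finds the exact threshold. Let $p$ be the characteristic of the ground
field, with the convention that $p=\infty$ in characteristic zero, and put
\[
\kappa(2)=2,\qquad \kappa(p)=2p-1\quad\text{for }p>2.
\]

\begin{tmain}
Let $k\ge 2$.
\begin{enumerate}
\item If $k\le\kappa(p)$, then for all $n\ge2$, $d\ge 2k-2$ and
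$k-1\le t\le d-k+1$,
\[
I_k(t)=I_k(k-1),\qquad\text{and}\qquad I_k(a)\subsetneq I_k(t)\ \text{ for }1\le a<k-1.
\]
\item If $k>\kappa(p)$, then both conclusions fail for every even $d\ge 2k$ and
every $n\ge kd$: the ideals $I_k(t)$ with $k-1\le t\le d-k+1$ are not all equal,
and one of them does not contain some $I_k(a)$ with $1\le a<k-1$.
\end{enumerate}
\end{tmain}

In particular, the main theorem of \cite{Rai} is true in every characteristic
except two, where both of its parts are false. One step in the proof of (1) does
not require $d\ge 2k-2$. Set $p^*=p$ for $p>2$ and $p^*=1$ for $p=2$, so that
$\kappa(p)=p-1+p^*$.

\begin{tin}
If $1\le a<t\le d/2$ and
\[
k\le\min(t+1,\,p-1)+\min(d-t+1,\,p^*),
\]
then $I_k(a)\subseteq I_k(t)$.
\end{tin}

In characteristic zero this gives
\[
I_k(1)\subseteq I_k(2)\subseteq\cdots\subseteq I_k(\lfloor d/2\rfloor)
\qquad\text{for all } d\ge k-2,
\]
an ideal-theoretic form of unimodality for Gorenstein Hilbert functions (see
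\cite{MNZ} for results on the Hilbert functions themselves). Some bound on $k$
is necessary, as Stanley's Gorenstein sequence $(1,13,12,13,1)$ shows
\cite{Sta}.

Theorem~\ref{thm:main} settles part (a) of Conjecture~\ref{conj} over every
field. We do not completely settle part (b). For $k\le\kappa(p)$,
Theorem~\ref{thm:in} gives $I_k(t-1)\subseteq I_k(t)$ for all $t\ge k-p-1$ in
that chain, hence the whole chain if also $k\le p+3$. When $p+4\le k<2p$, we
know that the ideals $I_k(t)$ with $t<k-p-1$ lie in $I_k(k-p-1)$, but not
whether they are nested.

The positive results come from viewing a minor as a Pfaffian, which makes it
possible to trade rows for columns. The $k$ columns are split into two groups,
and the characteristic only has to be large compared with each group. This is
the source of the bound $2p$. The counterexamples lie in the multilinear weight
space, the ``generic case'' of \cite{Rai}. For odd $p$ they come from a class in
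the cohomology of a Frobenius twist on a Grassmannian.

Section~\ref{sec:pre} fixes notation and collects the vanishing statements that
we need. Section~\ref{sec:factors} contains the lemmas on common factors, which
are used in Section~\ref{sec:move} to prove the inclusions.
Sections~\ref{sec:two} and~\ref{sec:odd} give the counterexamples in even and
odd characteristic, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

All our ideals are defined over the prime field, so we may and do assume that
the ground field $K$ is algebraically closed. A sheaf is called \emph{acyclic}
if it has no higher cohomology.

\subsection{Representation theory}

Let $M$ be a vector space or a vector bundle. We write $S_\lambda M$ for its
Schur functors and $D^jM$ for its divided powers. For a vector space, $D^jM$ is
spanned by the elements $g^{(j)}$, $g\in M$, and linear maps on $D^jM$ are the
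same as homogeneous polynomial maps of degree $j$ on $M$. For $j<p$ we have
$D^jM\cong\Sym^jM$, and both $\Sym^jM$ and $\Lambda^jM$ are direct summands of
$M^{\ot j}$.

For $p<\infty$, let $FM\subseteq\Sym^pM$ be the Frobenius twist, which is
(locally) spanned by the $p$-th powers. The functor $F$ is exact, and there is
an exact sequence
\begin{equation}\label{eq:frob}
0\to FM\to\Sym^pM\to D^pM\to FM\to 0.
\end{equation}
The next lemma is a standard device in the theory of polynomial functors
(compare \cite{FS}).

\begin{lemma}\label{lem:period}
Let $p<\infty$, let $\mc M$ be a vector bundle and $\mc L$ a line bundle on a
variety, and let $i\ge1$.
\begin{enumerate}
\item If $\mc M^{\ot p}\ot\mc L$ is acyclic, then
$H^i(\Sym^p\mc M\ot\mc L)\cong H^{i+2p-2}(D^p\mc M\ot\mc L)$.
\item The homology in the middle of
$H^i(\Sym^p\mc M\ot\mc L)\to H^i(D^p\mc M\ot\mc L)\to H^i(F\mc M\ot\mc L)$
is a subquotient of $H^{i+1}(F\mc M\ot\mc L)$.
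\end{enumerate}
Both statements are compatible with group actions.
\end{lemma}

\begin{proof}
Each of the exact Koszul complexes
\begin{gather*}
0\to\Lambda^p\mc M\to\Lambda^{p-1}\mc M\ot\mc M\to\cdots\to\Sym^p\mc M\to0,\\
0\to D^p\mc M\to D^{p-1}\mc M\ot\mc M\to\cdots\to\Lambda^p\mc M\to0
\end{gather*}
has $p-1$ inner terms, and these are summands of $\mc M^{\ot p}$. This gives
(1). For (2), split \eqref{eq:frob} into two short exact sequences.
\end{proof}

\subsection{Catalecticant ideals}\label{sub:cat}

Let $R=K[x_1,\dots,x_n]$. For $f\in R_d$, let $z(f)$ be the corresponding linear
form in the polynomial ring $\Sym(R_d)$. The matrix $Cat(t,d-t;n)$ has entries
$z(fh)$, where $f$ and $h$ run over the monomials of degrees $t$ and $d-t$. Thus
$I_k(t)=I_k(d-t)$ is generated by the determinants
\[
[f_1,\dots,f_k\mid h_1,\dots,h_k]=\det\bigl(z(f_ih_j)\bigr),
\qquad f_i\in R_t,\ h_j\in R_{d-t}.
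\]

\begin{lemma}\label{lem:grow}
Let $0<a,t<d$. If $I_k(a)\not\subseteq I_k(t)$ in $n$ variables, then both
$I_k(a)\not\subseteq I_k(t)$ and $I_{k+1}(a)\not\subseteq I_{k+1}(t)$ in $n+1$
variables.
\end{lemma}

\begin{proof}
Set $z(f)=0$ for all monomials $f\neq x_{n+1}^d$ divisible by $x_{n+1}$. If we
also set $z(x_{n+1}^d)=0$, then $I_k(t)$ maps onto the ideal $I_k(t)$ for $n$
variables. If instead we set $z(x_{n+1}^d)=1$, then $I_{k+1}(t)$ maps onto that
ideal. The same holds with $a$ in place of $t$.
\end{proof}

\subsection{Projective spaces and Grassmannians}\label{sub:bundles}

For $e\ge 1$, let $\mc K_e=\ker(R_e\ot\mc O\to\mc O(e))$ on $\bb P^{n-1}$. Its
defining sequence shows that $\mc K_e$ is $1$-regular. Regularity is subadditive
on tensor products of vector bundles (the proof in
\cite[Proposition~1.8.9]{Laz} works over any field), so
\begin{equation}\label{eq:reg}
\mc K_{e_1}\ot\cdots\ot\mc K_{e_j}(c)\ \text{ is acyclic for }c\ge j-1 .
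\end{equation}

Let $Y$ have basis $y_1,\dots,y_m$, let $\bb G(Y)$ be the Grassmannian of its
two-dimensional quotients, and let $0\to\mc R\to Y\ot\mc O\to\mc Q\to0$ be the
tautological sequence, with $\mc O(1)=\det\mc Q$. We regard $\bb G(Y)$ as the
quotient by $GL_2$ of the set of spanning tuples $(v_1,\dots,v_m)\in(K^2)^m$.
Sections of $\mc Q$ are then equivariant $K^2$-valued functions of the $v_i$,
and sections of $\mc O(j)$ are functions transforming by $\det^j$. For $m\ge3$,
every regular function on the set of spanning tuples is a polynomial. Writing
\[
\br vw=v^1w^2-v^2w^1\qquad\text{for pairs }v=(v^1,v^2),\ w=(w^1,w^2),
\]
the global sections of $\mc O(j)$ are the forms of degree $j$ in the Pl\"ucker
coordinates $q_{il}=\br{v_i}{v_l}$.

\begin{lemma}\label{lem:kempf}
For $0\le i\le j+1$, the bundles $\Sym^i(\Lambda^2\mc R)(j)$ and
$(\Lambda^3\mc R)^{\ot i}(j)$ are acyclic. The bundles
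$\Sym^i\mc Q\ot\Sym^{i'}\mc Q(j)$ are acyclic for all $i,i',j\ge0$.
\end{lemma}

\begin{proof}
The functors $\Sym^i(\Lambda^2)$ have filtrations by Schur functors \cite{Bof},
and so do tensor products of Schur functors \cite[II.4.21]{Jan}. In the first
two cases, inspecting weights shows that the factors $S_\lambda\mc R(j)$ have
$\lambda_1\le i\le j+1$. Such a factor has the cohomology of the line bundle of
weight $(j,j,\lambda)$ on the flag variety. If $\lambda_1\le j$ this weight is
dominant, and Kempf's vanishing theorem applies \cite[II.4.5]{Jan}. If
$\lambda_1=j+1$ it pairs to $-1$ with a simple coroot, so all cohomology
vanishes \cite[II.5.4]{Jan}. In the last case the factors are
$S_\lambda\mc Q(j)$, and their weights are dominant.
\end{proof}

\section{Common Factors}\label{sec:factors}

For $e\ge1$, consider the linear map
\[
\iota:D^{j+1}R_e\ot R_c\longrightarrow D^jR_e\ot R_{c+e},\qquad
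g^{(j+1)}\ot u\longmapsto g^{(j)}\ot gu .
\]
For $e=1$ in characteristic zero, part (1) of the next lemma is dual to the key
step in McKay's propagation theorem \cite{McK}, \cite[Section~5]{Ike}.

\begin{lemma}\label{lem:iota}
Assume that $c\ge j$.
\begin{enumerate}
\item If $j+1<p$, then $\iota$ is surjective.
\item If $j+1=p$, then the image of $\iota$ contains the kernel of the
multiplication map $D^{p-1}R_e\ot R_{c+e}\to R_{c+pe}$,
$g^{(p-1)}\ot h\mapsto g^{p-1}h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\iota$ is induced on global sections by the exact sequence
\begin{equation}\label{eq:D}
0\to D^{j+1}\mc K_e(c)\to D^{j+1}R_e\ot\mc O(c)\to D^jR_e\ot\mc O(c+e)\to0 ,
\end{equation}
so (1) follows from \eqref{eq:reg}. If $j+1=p$, then \eqref{eq:D} maps to
\[
0\to(F\mc K_e)(c)\to FR_e\ot\mc O(c)\to\mc O(c+pe)\to0,
\]
and the map on the right is the multiplication. Comparing connecting maps, it
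suffices to show that $H^1(D^p\mc K_e(c))\to H^1((F\mc K_e)(c))$ is injective.
The two sequences show that neither bundle has cohomology in degrees $\ge2$. By
\eqref{eq:reg} and Lemma~\ref{lem:period}(1) we get $H^1(\Sym^p\mc K_e(c))=0$,
and Lemma~\ref{lem:period}(2) gives the injectivity.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $0\le r\le k$ and $b>c\ge r-1$. Assume that $r<p$, or that $r\le p^*$ and
$r<k$. Then $\Lambda^kR_b$ is spanned by the elements
\[
gu_1\wedge\cdots\wedge gu_r\wedge h_1\wedge\cdots\wedge h_{k-r},\qquad
g\in R_{b-c},\ u_i\in R_c,\ h_i\in R_b.
\]
\end{lemma}

\begin{proof}
Put $e=b-c$. If $r<p$, then applying $\iota$ to one factor at a time gives a
surjection $D^rR_e\ot R_c^{\ot r}\to R_b^{\ot r}$, which proves the claim.

In the remaining case $r=p$ is odd, and it suffices to take $k=p+1$. Let $C$ be
the quotient of $\Lambda^{p+1}R_b$ by the span in question. By the case $r=p-1$,
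the space $C$ is spanned by the images of the maps
\[
\varphi:D^{p-1}R_e\ot R_b\ot R_b\to C,\qquad
g^{(p-1)}\ot h\ot h'\mapsto gu_1\wedge\cdots\wedge gu_{p-1}\wedge h\wedge h',
\]
for $u_i\in R_c$. Each $\varphi$ kills the image of $\iota$ applied to either
copy of $R_b$. The source of $\varphi$ is spanned by tensors
$(g_1\cdots g_{p-1})\ot h\ot h'$ with $g_i,h,h'$ monomials, where the product is
taken in the divided power algebra. By Lemma~\ref{lem:iota}(2), the value of
$\varphi$ does not change if we exchange a variable of some $g_i$ with a
variable of $h$ or of $h'$. These exchanges generate all rearrangements of the
variables, so $\varphi$ is symmetric in $h$ and $h'$. It is also alternating in
them, and $p$ is odd. Hence $\varphi=0$ and $C=0$.
\end{proof}

Beyond this range we cannot extract a common factor from all the forms at once.
The next lemma extracts it from one form at a time, in a compatible way. Let
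$a=c+e$ with $e\ge1$, and for $1\le i\le\ell$ put
\[
E_i=D^{j+1}R_e\ot R_a^{\ot(i-1)}\ot R_c\ot R_a^{\ot(\ell-i)} .
\]
Number the factors after the divided power by $1,\dots,\ell$. Let
$\iota_i:E_i\to D^jR_e\ot R_a^{\ot\ell}$ be $\iota$ applied to factor $i$, and
let $\mu_{ii'}$ be the map which multiplies factors $i$ and $i'$ together.

\begin{lemma}\label{lem:interp}
Assume that $j+1<p$ and $c\ge\ell+j-1$. For each
$\zeta\in D^jR_e\ot R_a^{\ot\ell}$ there are $\gamma_i\in E_i$,
$1\le i\le\ell$, such that
\[
\iota_i\gamma_i=\zeta\quad\text{for all }i,\qquad
\mu_{ii'}\gamma_i=\mu_{ii'}\gamma_{i'}\quad\text{for all }i\ne i'.
\]
\end{lemma}

\begin{proof}
Suppose that $\gamma_1,\dots,\gamma_{i-1}$ have been found. We view factor $i$
as a space of sections on $\bb P^{n-1}$. Take the tensor product of the two-term
complex $D^{j+1}R_e\ot\mc O\to D^jR_e\ot\mc O(e)$, of one copy of
$R_a\ot\mc O\to\mc O(a)$ for each $i'<i$, and of
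$\mc O(c)\ot R_a^{\ot(\ell-i)}$. The result is a right resolution of
\[
D^{j+1}\mc K_e\ot\mc K_a^{\ot(i-1)}(c)\ot R_a^{\ot(\ell-i)}
\]
by acyclic bundles. This bundle is itself acyclic by \eqref{eq:reg}, so the
complex $C^\bullet$ of global sections of the resolution is exact at $C^1$. We
have $C^0=E_i$, and the first differential is
$\gamma\mapsto(\iota_i\gamma,(\mu_{ii'}\gamma)_{i'<i})$. The element
$(\zeta,(\mu_{ii'}\gamma_{i'})_{i'<i})$ of $C^1$ is a cocycle if
\[
\mu_{ii'}\iota_{i'}\gamma_{i'}=\mu_{ii'}\zeta\qquad\text{and}\qquad
\mu_{ii'i''}\gamma_{i'}=\mu_{ii'i''}\gamma_{i''}\qquad(i',i''<i),
\]
where $\mu_{ii'i''}$ multiplies three factors. These identities hold by
induction, so this element has a preimage $\gamma_i$.
\end{proof}

\section{Moving Between Catalecticants}\label{sec:move}

The Pfaffian of an alternating $2k\times 2k$ matrix is a signed sum over the
perfect matchings of its indices. If the entries between some $k$ of the indices
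vanish, then it is, up to sign, the determinant of the block pairing these with
the other $k$ indices. We first use this to move towards the central
catalecticant.

\begin{theorem}\label{thm:in}
If $1\le a<t\le d/2$ and $k\le\min(t+1,p-1)+\min(d-t+1,p^*)$, then
$I_k(a)\subseteq I_k(t)$.
\end{theorem}

\begin{proof}
Put $r=\min(k,t+1,p-1)$ and $s=k-r$, so that $s<k$ and $s\le\min(d-t+1,p^*)$.
Apply Lemma~\ref{lem:factor} first to $s$ of the columns and then to the
remaining $r$. It shows that $I_k(a)$ is generated by the minors
\[
\Delta=[f_1,\dots,f_k\mid g'u_1,\dots,g'u_r,gh_1,\dots,gh_s]
\]
with $f_i\in R_a$, $u_i\in R_t$, $h_i\in R_{d-t}$, $g\in R_{t-a}$ and
$g'\in R_{d-t-a}$. Consider the $2k$ vectors
\[
(gf_i,g'f_i)\ \ (i\le k),\qquad(u_i,0)\ \ (i\le r),\qquad(0,h_i)\ \ (i\le s)
\]
of $R_t\oplus R_{d-t}$, and the Pfaffian of their Gram matrix for the
alternating form $z(\br vw)$. The first $k$ vectors are mutually orthogonal, so
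this Pfaffian is $\pm\Delta$. It is also multilinear in the vectors, so it is a
sum of Pfaffians in which every vector lies in $R_t\oplus0$ or in
$0\oplus R_{d-t}$. Such a Pfaffian is zero unless there are $k$ vectors of each
kind, and then it is, up to sign, one of the determinants generating $I_k(t)$.
\end{proof}

To move away from the center, this argument would need a multiplier of negative
degree. Lemma~\ref{lem:interp} provides a substitute.

\begin{proposition}\label{prop:out}
If $k\le\kappa(p)$ and $k-1<t<d-k+1$, then $I_k(t)\subseteq I_k(k-1)$.
\end{proposition}

\begin{proof}
Put $c=k-1$, $a=d-t$, $e=a-c$, $s=\min(k,p-1)$ and $r=k-s$. Then $e\ge1$, $r<k$
and $r\le p^*$. By Lemma~\ref{lem:factor}, it is enough to show that $I_k(c)$
contains
\begin{equation}\label{eq:target}
[f_1,\dots,f_k\mid g'u_1,\dots,g'u_r,h_1,\dots,h_s]
\end{equation}
for $f_i\in R_a$, $u_i\in R_c$, $g'\in R_{t-c}$ and $h_i\in R_t$. Fix $g'$ and
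$h_1,\dots,h_s$.

Let $0\le j\le s$ and $g\in R_e$. Take $k-j$ forms $f\in R_a$, followed by $r+j$
forms $u\in R_c$, followed by the $s$ forms $h$. Let $P_j$ be the Pfaffian of
the alternating matrix indexed by this list whose entries are
\[
(f,u)\mapsto z(g'fu),\qquad(f,h)\mapsto z(fh),\qquad(u,h)\mapsto z(guh),
\]
and zero between two indices of the same type. Counting indices, a matching that
contributes to $P_j$ has $r$ pairs of type $(f,u)$, $s-j$ of type $(f,h)$ and
$j$ of type $(u,h)$. So each term has degree $j$ in $g$, and $P_j$ defines a
linear map
\[
P_j:D^jR_e\ot R_a^{\ot(k-j)}\ot R_c^{\ot(r+j)}\longrightarrow\Sym^k(R_d).
\]
The image of $P_0$ contains \eqref{eq:target}. The image of $P_s$ lies in
$I_k(c)$, because
\[
P_s=\pm[u_1,\dots,u_k\mid g'f_1,\dots,g'f_r,gh_1,\dots,gh_s].
\]
It therefore suffices to show that
$\operatorname{im}P_j\subseteq\operatorname{im}P_{j+1}$ for $j<s$.

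Fix the $r+j$ forms $u$, put $\ell=k-j$, and let
$\zeta\in D^jR_e\ot R_a^{\ot\ell}$. Since $j+1\le s<p$ and $c=\ell+j-1$,
Lemma~\ref{lem:interp} gives elements $\gamma_i\in E_i$. For $i\le\ell$, let
$P^i$ be the Pfaffian in which index $i$ keeps its position but has type $u$. It
is a linear map on $E_i$, and its image lies in that of $P_{j+1}$. Consider the
term of $P^i(\gamma_i)$ belonging to a matching $M$.

If $M$ pairs $i$ with an index of type $u$, the term is zero. If $M$ pairs $i$
with an index $i'\le\ell$, the term depends only on $\mu_{ii'}\gamma_i$. It
cancels against the term of $M$ in $P^{i'}(\gamma_{i'})$, because
$\mu_{ii'}\gamma_i=\mu_{ii'}\gamma_{i'}$ and interchanging the types of $i$ and
$i'$ reverses the sign of their entry. If $M$ pairs $i$ with an index of type
$h$, the term equals the term of $M$ in $P_j(\iota_i\gamma_i)=P_j(\zeta)$.

Each matching contributing to $P_j$ falls into the last case for exactly $s-j$
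values of $i$. Hence
\[
\sum_{i=1}^{\ell}P^i(\gamma_i)=(s-j)\,P_j(\zeta),
\]
and $s-j$ is invertible in $K$.
\end{proof}

\section{$3\times3$ Minors in Characteristic Two}\label{sec:two}

Let $n=kd$. We call a pair $C=(f_1,\dots,f_k\mid h_1,\dots,h_k)$ of lists of
monomials \emph{multilinear of type $t$} if $\deg f_i=t$, $\deg h_i=d-t$, and
the product of all $2k$ monomials is $x_1\cdots x_n$. The corresponding minors
$[C]$ span the component of $I_k(t)$ of multidegree $(1,\dots,1)$.

\begin{proposition}\label{prop:two}
Let $p=2$, let $d$ be even, let $n=3d$, and let $0<a,t<d$. If $a$ is odd and $t$
is even, then $I_3(a)\not\subseteq I_3(t)$.
\end{proposition}

\begin{proof}
For coprime squarefree monomials $f,h$, let $\inv(f,h)\in K$ count the pairs
$i>j$ such that $x_i$ divides $f$ and $x_j$ divides $h$. Then
$\inv(f,h)+\inv(h,f)=\deg f\cdot\deg h$. As $d$ is even, the formula
\[
\lambda\bigl(z(g_1)z(g_2)z(g_3)\bigr)=\inv(g_1,g_2)+\inv(g_1,g_3)+\inv(g_2,g_3)
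\]
does not depend on the order of the monomials $g_i$. It defines a linear
functional on the component of $\Sym^3(R_d)$ of multidegree $(1,\dots,1)$. For
$C$ multilinear of type $b$,
\[
\lambda([C])=\sum_{i<j}\ \sum_{\sigma\in S_3}\Bigl(
\inv(f_{\sigma i},f_{\sigma j})+\inv(f_{\sigma i},h_j)
+\inv(h_i,f_{\sigma j})+\inv(h_i,h_j)\Bigr).
\]
For fixed $i<j$, each term of the last three kinds occurs an even number of
times, and the terms of the first kind add up to $3b^2$. Thus
$\lambda([C])=9b^2=b$, which is zero for $b=t$ and nonzero for $b=a$.
\end{proof}

\section{$2p\times2p$ Minors in Odd Characteristic}\label{sec:odd}

In this section $p$ is an odd prime, $k=2p$ and $m=4p-2$.

\begin{theorem}\label{thm:odd}
Let $n=kd$ and $0<a,t<d$. If $2t\equiv d$ and $2a\not\equiv d\pmod p$, then
$I_{2p}(a)\not\subseteq I_{2p}(t)$.
\end{theorem}

We test linear relations among minors against certain alternating forms. The
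main point is to find a form which detects the type of a minor, and whose
polarization respects all such relations.

\subsection{Alternating forms}

Let $A=K[y_0,y_1,\dots,y_{m+p}]$. For a monomial $\mu$ of $A$, let
$e_\mu=(e_\mu^1,e_\mu^2)$ be the two functionals on $A\oplus A$ extracting the
coefficients of $\mu$. Let $E$ be the exterior algebra on all these functionals,
and put
\[
Q_\mu=\sum_{\mu'\mu''=\mu}e^1_{\mu'}e^2_{\mu''}\in E .
\]
An element $\Phi\in E$ of degree $2k$ is an alternating form on $A\oplus A$. For
$f,h\in A^k$, let $\Phi(f\mid h)$ be its value at
$(f_1,0),\dots,(f_k,0),(0,h_1),\dots,(0,h_k)$. Up to a sign depending only on
$k$,
\[
(Q_{\mu_1}\cdots Q_{\mu_k})(f\mid h)=\sum_{\sigma,\tau\in S_k}\sgn(\sigma)
\prod_{i=1}^k\bigl(\text{coefficient of $\mu_{\tau i}$ in }f_ih_{\sigma i}\bigr).
\]
This is a linear function of the determinant of $(f_ih_j)$, computed in
$\Sym^k(A)$. So if $\Phi$ is a form of degree $k$ in the $Q_\mu$, and
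$\rho:R\to A$ is an algebra homomorphism, then
\begin{equation}\label{eq:test}
\sum_Cc_C\,[C]=0\quad\Longrightarrow\quad\sum_Cc_C\,\Phi(\rho C)=0 .
\end{equation}

Let $B$ be the free supercommutative algebra on pairs of even variables
$v_i,\dot v_i$ and pairs of odd variables $\xi$ and $w_{ij}=-w_{ji}$, where
$1\le i,j\le m+p$. Define
\begin{gather*}
q_{ij}=\br{v_i}{v_j},\qquad
\dot q_{ij}=\br{\dot v_i}{v_j}+\br{v_i}{\dot v_j}+\br\xi{w_{ij}},\\
q_{ijl}=\br{v_i}{w_{jl}}+\br{v_j}{w_{li}}+\br{v_l}{w_{ij}} .
\end{gather*}
The \emph{multilinear part} of an element of $B$ consists of its terms in which
each index $1,\dots,m+p$ occurs exactly once. Adjoin odd variables
$\epsilon_1,\dots,\epsilon_{m+p}$ to $E$, and map $B$ to the resulting exterior
algebra by
\[
v_i\mapsto e_{y_i}\epsilon_i,\qquad\dot v_i\mapsto e_{y_0y_i}\epsilon_i,\qquad
\xi\mapsto e_{y_0},\qquad w_{ij}\mapsto e_{y_iy_j}\epsilon_j\epsilon_i .
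\]
For $\phi\in B$, multiply its image by $Q_1=e_1^1e_1^2$ and let
$\phi_{[N]}\in E$ be the coefficient of $\epsilon_1\cdots\epsilon_N$. Modulo
$e_1^1$ and $e_1^2$, direct expansion gives
$q_{ij}\mapsto Q_{y_iy_j}\epsilon_j\epsilon_i$ and
$q_{ijl}\mapsto Q_{y_iy_jy_l}\epsilon_i\epsilon_j\epsilon_l$. Hence
\eqref{eq:test} applies to $\phi_{[N]}$ whenever $\phi$ is a form of degree
$k-1$ in the $q_{ij}$ and $q_{ijl}$.

Suppose now that $\phi$ involves only indices $\le m$ and is homogeneous of
degree $p$ in the variables $\dot v_i,\xi$. With further odd variables
$\vartheta_{m+1},\dots,\vartheta_{m+p}$, consider the substitution
\[
\pol:\quad\dot v_i\mapsto\sum_{l>m}w_{li}\vartheta_l,\qquad
\xi\mapsto\sum_{l>m}v_l\vartheta_l .
\]
It satisfies
\begin{equation}\label{eq:pol}
\pol(\dot q_{ij})=-\sum_{l>m}q_{ijl}\vartheta_l .
\end{equation}
The \emph{polarization} $\phi'$ is the coefficient of
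$\vartheta_{m+1}\cdots\vartheta_{m+p}$ in $\pol(\phi)$. In the exterior algebra,
$\pol$ replaces $e_{y_0\mu}$ by $\sum_{l>m}e_{y_l\mu}\epsilon_l\vartheta_l$, and
the elements $\epsilon_l\vartheta_l$ are central of square zero. Therefore, if
$f,h$ are lists of monomials with total product $y_1\cdots y_{m+p}$, then
\begin{equation}\label{eq:restitute}
\phi'_{[m+p]}(f\mid h)=\pm\,\phi_{[m]}(f^0\mid h^0),
\end{equation}
where $f^0,h^0$ are obtained by setting $y_l=y_0$ for all $l>m$. The sign does
not depend on $f$ and $h$.

\begin{proposition}\label{prop:psi}
There is an element $\psi\in B$ of total degree $m$, involving only indices
$\le m$ and homogeneous of degree $p$ in the $\dot v_i,\xi$, with the following
properties.
\begin{enumerate}
\item There is a form $\Theta$ of degree $k-1$ in the $q_{ij}$ such that, for
all integers $b,b'$, the substitution $\xi=0$, $\dot v_i=(bv_i^1,b'v_i^2)$ takes
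$\psi$ to
\[
\frac{b+b'}2\,\Theta+\frac{b-b'}2\,\beta,\qquad\text{where}\quad
\beta=\sum_{\substack{I\subset\{1,\dots,m\}\\|I|=2p-1}}\
\prod_{i\in I}v_i^1\prod_{i\notin I}v_i^2 .
\]
\item The multilinear part of $\psi'$ is a form of degree $k-1$ in the $q_{ij}$
and $q_{ijl}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:odd}, assuming Proposition~\ref{prop:psi}]
Choose a multilinear $C_0=(f\mid h)$ of type $a$ such that each of
$f_2,\dots,f_k,h_2,\dots,h_k$ contains exactly one of $x_1,\dots,x_m$. If
$[C_0]\in I_k(t)$, there is a relation $\sum_Cc_C[C]=0$ with $c_{C_0}=1$, in
which all other $C$ are multilinear of type $t$.

Put $\eta_i=y_i$ for $1\le i\le m$ and $\eta_i=1$ for $m<i\le n$. For
$\tau\in K^n$, define $\rho_\tau(x_i)=\eta_i(1+\tau_iy_0)$ and
\[
P(\tau)=\sum_Cc_C\,\psi_{[m]}(\rho_\tau C).
\]
Each $x_i$ occurs once in $C$, and $\psi_{[m]}$ extracts terms of total degree
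$p$ in $y_0$. So $P$ is a linear combination of squarefree monomials
$\tau_{i_1}\cdots\tau_{i_p}$. By \eqref{eq:restitute}, the coefficient of such a
monomial is $\pm\sum_Cc_C\,\psi'_{[m+p]}(\rho C)$, where
$\rho(x_{i_l})=\eta_{i_l}y_{m+l}$ and $\rho(x_i)=\eta_i$ for the other $i$. It
vanishes by property (2) and \eqref{eq:test}. Thus $P=0$.

Now take $\tau=(1,\dots,1)$. If $C$ has type $b$, then $\rho_\tau C$ is obtained
by multiplying the two lists of $\rho_0C$ by $(1+y_0)^b$ and $(1+y_0)^{d-b}$. So
for $\mu$ not involving $y_0$, the pair $e_{y_0\mu}$ takes the values of
$(be_\mu^1,(d-b)e_\mu^2)$. In particular, the terms containing $\xi$ are killed
by the factor $Q_1$. Property (1) gives
\[
\psi_{[m]}(\rho_\tau C)=\frac d2\,\Theta_{[m]}(\rho_0C)
+\frac{2b-d}2\,\beta_{[m]}(\rho_0C).
\]
The first terms contribute zero to $P(\tau)$ by \eqref{eq:test}, and the second
term vanishes for $b=t$. By the choice of $C_0$, exactly one monomial of $\beta$
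contributes to $\beta_{[m]}(\rho_0C_0)$, which is therefore $\pm1$. We obtain
$0=P(1,\dots,1)=\pm(2a-d)/2$, a contradiction.
\end{proof}

\subsection{Construction of $\psi$}

We work on $\bb G(Y)$, where $Y$ is the span of $y_1,\dots,y_m$. With
$\mc N=\Lambda^2\mc R$, we have the exact Koszul complex
\begin{equation}\label{eq:kos2}
0\to\mc N\to\Lambda^2Y\ot\mc O\to Y\ot\mc Q\to\Sym^2\mc Q\to0 ,
\end{equation}
whose middle map is $y_i\wedge y_j\mapsto y_i\ot v_j-y_j\ot v_i$.

Identify $v_i$ with the binary linear form $v_i^1\omega_1+v_i^2\omega_2$, and
write $\partial_1,\partial_2$ for the partial derivatives in
$\omega_1,\omega_2$. The operator $\partial_1^{p-1}\partial_2^{p-1}$ spans the
socle of $K[\partial_1,\partial_2]/(\partial_1^p,\partial_2^p)$, so it commutes
with $SL_2$, and its image consists of $p$-th powers. Thus
\[
\tilde\beta=\partial_1^{p-1}\partial_2^{p-1}(v_1\cdots v_m)
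\]
is a global section of $F(\Sym^2\mc Q)(p-1)$. Its coefficient of
$\omega_1^p\omega_2^p$ is $((2p-1)!/p!)^2\beta=\beta$.

Apply $F$ to \eqref{eq:kos2} and twist by $\mc O(p-1)$. On an affine open cover
$(U_\alpha)$, lift $\tilde\beta$ to sections $\theta_\alpha$ of
$F(Y\ot\mc Q)(p-1)$. The differences $\theta_\alpha-\theta_{\alpha'}$ form a
\v Cech cocycle in $F(\Lambda^2Y/\mc N)(p-1)$. Put
\[
\mc S_i=\bigl(\Sym^i(\Lambda^2Y)\ot\mc O\big/\Sym^i\mc N\bigr)(p-1).
\]
There is a natural map $F(\Lambda^2Y/\mc N)(p-1)\to\mc S_p$, and
$H^1(\mc S_p)=0$ by Lemma~\ref{lem:kempf}. So there are sections $s_\alpha$ of
$\mc S_p$ over $U_\alpha$ such that $s_\alpha-s_{\alpha'}$ is the image of
$\theta_\alpha-\theta_{\alpha'}$.

We turn these sections into polynomials in $\dot v,\xi,w$, whose coefficients
are regular functions of $v$ over $U_\alpha$. To do so, extend the rules
\[
\ev_0(y_i\ot\sigma)=\br{\dot v_i}\sigma\quad(\sigma\text{ a section of }\mc Q),
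\qquad\ev(y_i\wedge y_j)=\dot q_{ij}
\]
multiplicatively to symmetric powers. For a section
$\nu=\sum\nu_{ij}\,y_i\wedge y_j$ with image $\bar\nu$ in $Y\ot\mc Q$, we have
\[
\ev(\nu)=\ev_0(\bar\nu)+\br\xi{\textstyle\sum\nu_{ij}w_{ij}} .
\]
As $\xi$ consists of two odd variables, a product of three expressions linear in
$\xi$ is zero. It follows that $\ev$ is well defined on $\mc S_i$ for $i\ge3$,
and that $\ev(\nu^p)=\ev_0(\bar\nu^p)$. Therefore
\[
\psi=\ev_0(\theta_\alpha)-\ev(s_\alpha)
\]
is independent of $\alpha$. Its coefficients are regular on the set of all
spanning tuples, so $\psi\in B$, and it has the required degrees.

\begin{proof}[Proof of Proposition~\ref{prop:psi}(1)]
Let $\Theta$ be the value of $\psi$ at $\xi=0$, $\dot v_i=v_i$. It is a global
section of $\mc O(2p-1)$, hence a form of degree $k-1$ in the $q_{ij}$. Write
\[
(bv_i^1,b'v_i^2)=\frac{b+b'}2\,v_i+\frac{b-b'}2\,(v_i^1,-v_i^2).
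\]
Both scalars lie in $\bb F_p$, so they equal their $p$-th powers. The second
summand does not affect $\dot q_{ij}$, so it does not affect $\ev(s_\alpha)$.
The polynomial $\ev_0(\theta_\alpha)$ is additive in $\dot v$, being a
combination of $p$-th powers of linear forms. Finally, at
$\dot v_i=(v_i^1,-v_i^2)$, the bracket $\br{\dot v_i}\sigma$ is the coefficient
of $\omega_1\omega_2$ in $v_i\sigma$. So there $\ev_0(\theta_\alpha)$ is the
coefficient of $\omega_1^p\omega_2^p$ in $\tilde\beta$, which is $\beta$.
\end{proof}

The substitution $\pol$ kills $p$-th powers of linear forms in $\dot v$. Hence
\begin{equation}\label{eq:local}
\psi'=-\ev(s_\alpha)'\qquad\text{over }U_\alpha .
\end{equation}
By \eqref{eq:pol}, this says that property (2) holds locally. It remains to
remove the denominators.

\begin{proof}[Proof of Proposition~\ref{prop:psi}(2) for $p\ge5$]
The derivative $\delta:\mc S_p\to\Lambda^2Y\ot\mc S_{p-1}$ kills $p$-th powers,
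so the $\delta s_\alpha$ glue to a global section. Since
$H^1(\Sym^{p-1}\mc N(p-1))=0$ by Lemma~\ref{lem:kempf}, this section lifts to
\[
\tilde s\in\Lambda^2Y\ot\Sym^{p-1}(\Lambda^2Y)\ot H^0(\mc O(p-1)).
\]
By the Leibniz rule, $\ev(s_\alpha)'$ is computed from $\delta s_\alpha$ as
follows: substitute $-q_{i,j,m+1}\vartheta_{m+1}$ for $y_i\wedge y_j$ in the
first factor, apply $\pol\circ\ev$ to the second, and take the coefficient of
$\vartheta_{m+1}\cdots\vartheta_{m+p}$. This is well defined on
$\Lambda^2Y\ot\mc S_{p-1}$ because $p-1\ge3$, so we may use $\tilde s$ in place
of $\delta s_\alpha$. By \eqref{eq:pol} and \eqref{eq:local}, $\psi'$ is then a
form of degree $p$ in the $q_{ijl}$ and degree $p-1$ in the $q_{ij}$.
\end{proof}

\subsection{The case $p=3$}

\begin{proof}[Proof of Proposition~\ref{prop:psi}(2) for $p=3$]
We now work on $\bb G(Z)$, where $Z$ is the span of $y_1,\dots,y_{13}$. Put
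$\mc M=\Lambda^3\mc R$, and consider the exact Koszul complex
\begin{equation}\label{eq:kos3}
0\to\mc M\to\Lambda^3Z\ot\mc O\to\Lambda^2Z\ot\mc Q\to Z\ot\Sym^2\mc Q
\to\Sym^3\mc Q\to0 .
\end{equation}
Identify a section $(y_i\wedge y_j)\ot\sigma$ of $\Lambda^2Z\ot\mc Q$ with the
odd linear form $\br\sigma{w_{ij}}$. Then $y_i\wedge y_j\wedge y_l$ maps to
$q_{ijl}$, and these elements generate the subbundle
$\mc W=(\Lambda^3Z\ot\mc O)/\mc M$. By \eqref{eq:pol} and \eqref{eq:local},
$\psi'$ is a section of $\Lambda^3\mc W(2)$ over a dense open set. As $\psi'$ is
a polynomial and $\mc W$ is a subbundle, it is a global section. It changes sign
when the indices $11$ and $12$ are transposed.

For a $GL(Z)$-equivariant bundle $\mc E$, let $\mathsf H^i(\mc E)$ be the
$(-1)$-eigenspace of this transposition on the weight space $(1,\dots,1)$ of
$H^i(\mc E)$. Passing to this subspace is an exact functor. We must show that
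$\Lambda^3(\Lambda^3Z)\ot\mc O(2)\to\Lambda^3\mc W(2)$ is surjective on
$\mathsf H^0$. In the exact sequence
\[
0\to D^3\mc M\to D^2\mc M\ot\Lambda^3Z\to\mc M\ot\Lambda^2(\Lambda^3Z)
\to\Lambda^3(\Lambda^3Z)\ot\mc O\to\Lambda^3\mc W\to0,
\]
the three inner terms become acyclic after twisting by $\mc O(2)$, by
Lemma~\ref{lem:kempf}. So it suffices to prove that
$\mathsf H^3(D^3\mc M(2))=0$. We claim that
\begin{equation}\label{eq:claim}
\mathsf H^i((F\mc M)(2))=0\qquad\text{for }i\ne6 .
\end{equation}
As $\mc M^{\ot3}(2)$ is acyclic, the claim and Lemma~\ref{lem:period} show that
$\mathsf H^i(D^3\mc M(2))$ is a quotient of
$\mathsf H^i(\Sym^3\mc M(2))\cong\mathsf H^{i+4}(D^3\mc M(2))$ for
$i=3,7,11,\dots$. These groups vanish for large $i$, and so also for $i=3$.

To prove \eqref{eq:claim}, apply $F$ to \eqref{eq:kos3} and twist by $\mc O(2)$.
Every polynomial representation of $GL_2$ has a right resolution by sums of
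representations $\Sym^iK^2\ot\Sym^{i'}K^2$. By Lemma~\ref{lem:kempf}, the
cohomology of $F(\Sym^j\mc Q)(2)$ thus has only nonnegative weights. For $j<3$,
every weight of $F(\Lambda^{3-j}Z)$ has an entry equal to $3$. So all the groups
$\mathsf H^i$ of the three inner terms vanish, and
\[
\mathsf H^i((F\mc M)(2))\cong\mathsf H^{i-3}(F(\Sym^3\mc Q)(2)).
\]

Write $\nabla(j)=\Sym^jK^2$. There is a complex of $SL_2$-modules
\[
0\to F\nabla(3)\to\nabla(9)\to\nabla(7)\to\nabla(3)\to\nabla(1)\to0 .
\]
The maps out of $\nabla(9)$ and $\nabla(3)$ are
$f\mapsto\partial_1f/\omega_2=-\partial_2f/\omega_1$, which makes sense by
Euler's formula, and the map out of $\nabla(7)$ is $\partial_1^2\partial_2^2$.
From left to right these three maps have ranks $6,2,2$, so the complex is exact.
It gives a resolution of $F(\Sym^3\mc Q)(2)$ by the acyclic bundles
$\Sym^9\mc Q(2)$, $\Sym^7\mc Q(3)$, $\Sym^3\mc Q(5)$ and $\mc Q(6)$. Their
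sections of weight $(1,\dots,1)$ are the $SL_2$-equivariant multilinear
functions of $v_1,\dots,v_{13}$ with values in $\nabla(j)$. Since $\Lambda^2K^2$
is trivial, applying $\mathsf H^0$ yields the complex
\[
\Hom_{SL_2}\bigl((K^2)^{\ot11},\ \nabla(9)\to\nabla(7)\to\nabla(3)\to\nabla(1)\bigr).
\]
We must show that it has cohomology only in the last place.

We use the following standard facts \cite{Don}, \cite[II.E]{Jan}. The module
$(K^2)^{\ot11}$ is a direct sum of indecomposable tilting modules $T(l)$ with
$l\le11$ odd. The module $T(l)$ surjects onto $\nabla(l)$, and
$\dim\Hom(T(l),\nabla(j))$ is the multiplicity of $\nabla(j)$ in a good
filtration of $T(l)$. In characteristic three, this multiplicity is one for the
following values of $j$, and zero otherwise:
\[
\begin{array}{c|cccccc}
l&1&3&5&7&9&11\\\hline
j&1&3,\,1&5&7,\,3&9,\,7&11,\,5
\end{array}
\]
Thus $T(5)$ and $T(11)$ contribute nothing. Each of $T(3),T(7),T(9)$ contributes
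two adjacent one-dimensional terms, and the differential between them is nonzero
because $T(l)\to\nabla(l)$ is surjective. Only $T(1)$ remains, and it
contributes in the last place. This proves \eqref{eq:claim}.
\end{proof}

\section{Geramita's Conjecture}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k\ge 2$.
\begin{enumerate}
\item If $k\le\kappa(p)$, then for all $n\ge2$, $d\ge 2k-2$ and
$k-1\le t\le d-k+1$,
\[
I_k(t)=I_k(k-1),\qquad\text{and}\qquad I_k(a)\subsetneq I_k(t)\ \text{ for }1\le a<k-1.
\]
\item If $k>\kappa(p)$, then both conclusions fail for every even $d\ge 2k$ and
every $n\ge kd$: the ideals $I_k(t)$ with $k-1\le t\le d-k+1$ are not all equal,
and one of them does not contain some $I_k(a)$ with $1\le a<k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By symmetry we may assume that $t\le d/2$. Both $t+1$ and $d-t+1$ are at
least $k$, so Theorem~\ref{thm:in} gives $I_k(a)\subseteq I_k(t)$ for all
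$1\le a<t$. Together with Proposition~\ref{prop:out}, this yields
$I_k(t)=I_k(k-1)$. For $n=2$ and $a<k-1$, the matrix $Cat(a,d-a;2)$ has fewer
than $k$ rows, while $I_k(t)$ contains a generic Hankel determinant. So
$I_k(t)\not\subseteq I_k(a)$ for $n=2$, and by Lemma~\ref{lem:grow} for all
$n\ge2$.

(2) If $p=2$, then $k\ge3$. Proposition~\ref{prop:two} and Lemma~\ref{lem:grow}
give $I_k(a)\not\subseteq I_k(t)$ for $a$ odd and $t$ even. Take for $t$ the
even member of $\{k-1,k\}$, and for $a$ first the odd member and then $1$.

If $p$ is odd, then $k\ge2p$. Theorem~\ref{thm:odd} and Lemma~\ref{lem:grow}
give $I_k(a)\not\subseteq I_k(d/2)$ whenever $0<a<d$ and
$a\not\equiv d/2\pmod p$. This applies to $a=d/2-1\ge k-1$, and to at least one
of $a=1$ and $a=2$.
\end{proof}

\end{document}
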